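\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Recognizing Unit and Proper Tolerance Graphs is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a tolerance graph if each vertex can be given an interval and a positive tolerance so that two vertices are adjacent exactly when their intervals overlap by at least the smaller of their tolerances. It is a unit tolerance graph if the intervals can have equal lengths, and a proper tolerance graph if no interval needs to properly contain another. Recognizing tolerance graphs is known to be NP-complete, but the unit and proper cases have remained open. We prove that both are NP-complete. In fact, it is NP-hard to distinguish unit tolerance graphs from graphs that are not tolerance graphs at all, so every class between the two is NP-hard to recognize.
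\end{abstract}

\section{Introduction}

Many graph classes are defined by a geometric rule that says which pairs of objects are close. The first algorithmic question about such a class is whether the rule can be inverted: given only the graph, can we find objects that produce it? For intersecting intervals this takes linear time~\cite{BL76}. Golumbic and Monma~\cite{GM82} relaxed the interval rule by letting each interval ignore small overlaps. A \emph{tolerance representation} of a graph $G=(V,E)$ assigns to every vertex $v$ a closed interval $I_v$ and a number $t_v>0$ such that, for distinct $u$ and $v$,
\[
uv\in E \iff |I_u\cap I_v|\ge \min\{t_u,t_v\}.
\]
The representation is \emph{bounded} if $t_v\le |I_v|$ for all $v$, \emph{proper} if no interval properly contains another, and \emph{unit} if all intervals have the same length. A graph with such a representation is a (bounded, proper or unit) \emph{tolerance graph}.

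These classes model conflicts in scheduling and resource sharing, and they are the subject of a monograph by Golumbic and Trenk~\cite{GT04}. The unit and proper classes go back to the first years of the theory~\cite{GMT84}, yet the complexity of recognizing them has stayed unknown. We settle it here: both problems are NP-complete.

\subsection{Background}

Two strands of earlier work concern us: the geometry of the tolerance classes, and their recognition.

On the geometric side, every unit tolerance graph is a proper tolerance graph. Golumbic, Monma and Trotter~\cite{GMT84} asked whether the converse holds, as it does for interval graphs. Bogart, Fishburn, Isaak and Langley~\cite{BFIL95} showed that it does not. They also proved that the unit tolerance graphs are exactly the \emph{$50\%$ tolerance graphs}, those with a representation in which $t_v=|I_v|/2$ for all $v$. Bounded tolerance graphs are exactly the intersection graphs of parallelograms spanned between two parallel lines~\cite{BFIL95,Lan93}. They therefore form a subclass of the \emph{trapezoid graphs}, which are defined in the same way with trapezoids.

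On the algorithmic side, the main results are the following.
\begin{itemize}
\item Trapezoid graphs can be recognized in polynomial time~\cite{MS94}, and bipartite tolerance graphs in linear time~\cite{BI07}.
\item Hayward and Shamir~\cite{HS04} showed that tolerance graphs have integer representations of polynomial size, which places their recognition in NP.
\item Mertzios, Sau and Zaks~\cite{MSZ11} proved that recognizing tolerance graphs and bounded tolerance graphs is NP-complete, even when the input is a trapezoid graph.
\end{itemize}
The last result is the closest to ours. Hardness does not pass to subclasses, however, and its authors left the unit and proper cases open. In September 2026, Basit, Suter and Zhang wrote of the recognition problems for two related classes:
\begin{quote}
``\emph{Whether either problem is polynomial or NP-complete remains open, as it does for unit-tolerance and proper-tolerance, whereas recognising tolerance graphs is NP-complete}''~\cite{BSZ26}.
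\end{quote}

Our method comes from a different threshold model. Dupr\'e la Tour, Lafond, Ndiaye and Vetta~\cite{DLNV25} showed that, for $k\ge5$, strong chordality and finitely many forbidden induced subgraphs do not suffice to describe $k$-leaf powers. They summarize a gadget by the distances at its terminals. Each gadget forces a one-sided bound on these distances in \emph{every} representation, and has \emph{some} representations in which the bound is tight. When gadgets are joined in series, a bound imposed at one end travels to the other end and causes a contradiction there. Gadgets that compare distances also appear in the later proof that recognizing leaf powers is NP-complete~\cite{DLN26}.

We carry the series construction from trees to the line. Tolerance representations have no fixed scale, so our gadgets bound one length by another length, and our chains close up into cycles. We also let chains merge, by adding lengths, and we give one gadget a choice between two bounds. This turns a source of obstructions into a reduction.

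\subsection{Overview and Results}

Our main theorem treats all of the classes above at once.

\begin{theorem}\label{thm:main}
It is NP-hard to distinguish unit tolerance graphs from graphs that are not tolerance graphs.
\end{theorem}

Call a graph class \emph{intermediate} if it contains every unit tolerance graph and consists of tolerance graphs. By Theorem~\ref{thm:main}, every intermediate class is NP-hard to recognize. This recovers the hardness results of~\cite{MSZ11} by a different proof, and it resolves the two open cases.

\begin{corollary}\label{cor:main}
Recognizing unit tolerance graphs is NP-complete, and so is recognizing proper tolerance graphs.
\end{corollary}

Section~\ref{sec:proof} derives both statements from three lemmas, one for each type of gadget. Section~\ref{sec:gadgets} proves those lemmas. Section~\ref{sec:forbidden} shows that all of our instances are trapezoid graphs, and uses a single cycle of gadgets to obtain a structural result that needs no complexity assumption.

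\begin{theorem}\label{thm:forbidden}
Let $\C$ be an intermediate class. There is no finite set $\F$ of graphs such that a trapezoid graph belongs to $\C$ if and only if it has no induced subgraph in $\F$.
\end{theorem}

\section{The Reduction Modulo Three Gadget Lemmas}\label{sec:proof}

We first translate systems of inequalities between lengths into graphs. We then encode an NP-complete problem as such a system.

\subsection{Preliminaries}

\paragraph{Models.}
A \emph{ball model} of a graph assigns to each vertex $v$ a center $c_v\in\mathbb R$ and a radius $\rho_v\ge0$ such that distinct vertices $u,v$ are adjacent if and only if
\[
|c_u-c_v|\le\max\{\rho_u,\rho_v\}.
\]
Thus two vertices are adjacent when the \emph{ball} $[c_v-\rho_v,c_v+\rho_v]$ of one contains the center of the other. This is the $50\%$ model of~\cite{BFIL95}, with radius zero allowed.

A graph with a ball model is a unit tolerance graph. Indeed, take $\Lambda$ larger than every radius, and set $I_v=[c_v,c_v+\Lambda]$ and $t_v=\Lambda-\rho_v$. Then $|I_u\cap I_v|=\max\{0,\Lambda-|c_u-c_v|\}$. This is at least $\min\{t_u,t_v\}>0$ exactly when $|c_u-c_v|\le\max\{\rho_u,\rho_v\}$.

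An \emph{ordered graph} is a graph $H$ with a linear order $<$ on its vertices. A ball model of $H$ is \emph{ordered} if the centers strictly increase along $<$. A \emph{two-scale model} of $H$ is a triple $(\alpha,\beta,\rho)$ of real functions on $V(H)$ such that $\alpha$ and $\beta$ are strictly increasing, $\rho\ge0$, and for all $u<v$,
\begin{equation}\label{eq:two}
uv\in E(H)\iff \alpha(v)-\alpha(u)\le\rho(u)\quad\text{or}\quad \beta(v)-\beta(u)\le\rho(v).
\end{equation}
So a vertex measures its reach to the right with $\alpha$, and its reach to the left with $\beta$. An ordered ball model is the special case $\alpha=\beta$.

\paragraph{Systems.}
A \emph{block} $A$ consists of six \emph{marks} $A[0],\dots,A[5]$. It has three \emph{short gaps} $A^g=(A[g],A[g+1])$, for $g=1,2,3$, and one \emph{long gap} $A^*=(A[1],A[4])$. A \emph{length function} assigns a real number to every gap so that the length of $A^*$ is the sum of the lengths of $A^1,A^2,A^3$. Any real function $f$ on the marks induces a length function, with $f(\gamma)=f(q)-f(p)$ for $\gamma=(p,q)$.

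A \emph{system} $\Sigma$ consists of a sequence of blocks $A_1,\dots,A_s$ and two kinds of constraints on a pair $(\alpha,\beta)$ of length functions.
\begin{itemize}
\item A \emph{comparison} between $A_i$ and $A_j$, where $i<j$, names a gap $\gamma$ of $A_i$ and a gap $\delta$ of $A_j$, both short or both long. It is one of the inequalities
\[
\beta(\gamma)<\alpha(\delta)\qquad\text{and}\qquad\beta(\gamma)>\alpha(\delta).
\]
The earlier block is always measured with $\beta$, and the later block with $\alpha$. Each pair of blocks has at most one comparison.
\item Some blocks are designated as \emph{choice blocks}. A choice block $A$ imposes the constraint
\begin{equation}\label{eq:choice}
\alpha(A^2)<\beta(A^1)\qquad\text{or}\qquad\beta(A^2)<\alpha(A^3).
\end{equation}
\end{itemize}
The system is \emph{satisfiable} if some pair $(\alpha,\beta)$ meets all of its constraints. A \emph{realization} of $\Sigma$ is a single length function $\lambda$ such that $(\lambda,\lambda)$ meets all of the constraints and every short gap has length in $[0.99,1.01]$.

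\subsection{The Proof of the Main Theorem}

Fix a system $\Sigma$. We define an ordered graph $H(\Sigma)$ in three steps.

\paragraph{The vertices.}
Every mark is a vertex. In addition, each comparison $\tau$ contributes two \emph{transfer vertices} $w_\tau$ and $w'_\tau$. Suppose that $\tau$ names $\gamma=(p,q)$ in $A_i$ and $\delta=(p',q')$ in $A_j$, where $i<j$. Define its \emph{terminals} by
\[
(a,b,a',b')=\begin{cases}(q,p',p,q')&\text{if $\tau$ is }\beta(\gamma)<\alpha(\delta),\\
(p,q',q,p')&\text{if $\tau$ is }\beta(\gamma)>\alpha(\delta).\end{cases}
\]
In both cases $a,a'$ are marks of $A_i$ and $b,b'$ are marks of $A_j$, all with indices in $\{1,2,3,4\}$. For functions $\alpha,\beta$ on the marks, $\tau$ is equivalent to
\begin{equation}\label{eq:terminals}
\beta(a)+\alpha(b)<\beta(a')+\alpha(b').
\end{equation}

\paragraph{The order.}
For $1\le i\le j\le s$, define the \emph{site} $\mu(i,j)=10(2^i+2^j)$ and the \emph{window} $W(i,j)=[\mu(i,j),\mu(i,j)+5]$. By the uniqueness of binary expansions, the sites are distinct multiples of $20$. Hence the windows are disjoint. Note that $\mu(i,j)$ is the average of $\mu(i,i)$ and $\mu(j,j)$.

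Assign the marks of $A_i$ to the site $\mu(i,i)$, and the transfer vertices of a comparison between $A_i$ and $A_j$ to the site $\mu(i,j)$. Order the vertices by site. Within a site, order marks by index and put $w_\tau$ before $w'_\tau$. In particular, $w_\tau$ and $w'_\tau$ come after all marks of $A_i$ and before all marks of $A_j$.

\paragraph{The edges.}
Give each vertex $v$ a \emph{span} $S(v)$, which is a set of consecutive vertices containing $v$. For a comparison $\tau$ with terminals $a,b,a',b'$, let
\[
S(w_\tau)=\{z:a<z\le b\},\qquad S(w'_\tau)=\{z:a'\le z<b'\}.
\]
For a choice block $A$, let $S(A[2])=\{A[2],A[3]\}$. Every other mark $z$ has $S(z)=\{z\}$. Two distinct vertices are adjacent if one lies in the span of the other. We record two consequences.
\begin{itemize}
\item[(E1)] Two marks are adjacent if and only if they are $A[2]$ and $A[3]$ for a choice block $A$.
\item[(E2)] A mark $z$ is adjacent to a transfer vertex $w$ if and only if $z\in S(w)$.
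\end{itemize}

A realization $\lambda$ of $\Sigma$ determines centers for the marks. For the block $A=A_i$, set
\[
c_{A[0]}=\mu(i,i),\qquad c_{A[1]}=\mu(i,i)+1,\qquad c_{A[5]}=\mu(i,i)+5,
\]
and $c_{A[g+1]}=c_{A[g]}+\lambda(A^g)$ for $g=1,2,3$. We call this the \emph{placement} of $\lambda$. It puts $A_i[h]$ within $0.03$ of $\mu(i,i)+h$. Consecutive marks are at least $0.97$ apart, and all marks of $A_i$ lie in $W(i,i)$.

We can now state the three gadget lemmas. As in~\cite{DLNV25}, each pairs a property of every representation with the existence of a convenient one.

\begin{lemma}[Frame]\label{lem:frame}
From any ordered graph $H$ one can build, in polynomial time, a graph $F(H)$ such that:
\begin{enumerate}
\item If $F(H)$ is a tolerance graph, then $H$ has a two-scale model.
\item If $H$ has an ordered ball model, then $F(H)$ is a unit tolerance graph.
\end{enumerate}
\end{lemma}

\begin{lemma}[Transfer]\label{lem:transfer}
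Let $\tau$ be a comparison between $A_i$ and $A_j$, where $i<j$, with terminals $a,b,a',b'$.
\begin{enumerate}
\item In every two-scale model of $H(\Sigma)$, the pair $(\alpha,\beta)$ satisfies $\tau$.
\item Given the placement of a realization, there are balls for $w_\tau$ and $w'_\tau$, with centers $c_{w_\tau}<c_{w'_\tau}$ in $W(i,j)$, such that:
\begin{itemize}
\item the ball of $w_\tau$ begins strictly between $a$ and the next mark, and ends at $b$;
\item the ball of $w'_\tau$ begins at $a'$, and ends strictly between $b'$ and the preceding mark.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{lemma}[Choice]\label{lem:choice}
Let $A$ be a choice block.
\begin{enumerate}
\item In every two-scale model of $H(\Sigma)$, the pair $(\alpha,\beta)$ satisfies~\eqref{eq:choice}.
\item Given the placement of a realization, one of $A[2]$ and $A[3]$ can be given a ball that contains the other and lies strictly between $A[1]$ and $A[4]$.
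\end{enumerate}
\end{lemma}

Taking these lemmas for granted until Section~\ref{sec:gadgets}, we study the graph $G(\Sigma)=F(H(\Sigma))$.

\begin{lemma}\label{lem:system}
The graph $G(\Sigma)$ can be built in polynomial time, and:
\begin{enumerate}
\item If $G(\Sigma)$ is a tolerance graph, then $\Sigma$ is satisfiable.
\item If $\Sigma$ has a realization, then $G(\Sigma)$ is a unit tolerance graph.
\end{enumerate}
\end{lemma}

\begin{proof}
The sites have $O(s)$ bits, so the construction takes polynomial time. If $G(\Sigma)$ is a tolerance graph, then $H(\Sigma)$ has a two-scale model by Lemma~\ref{lem:frame}. The first parts of Lemmas~\ref{lem:transfer} and~\ref{lem:choice} show that $(\alpha,\beta)$ meets every constraint.

Now suppose that $\Sigma$ has a realization, and take its placement. Give the transfer vertices the balls of Lemma~\ref{lem:transfer}. In each choice block, give one mark the ball of Lemma~\ref{lem:choice}. Give all remaining marks radius zero. Every center lies in the window of its site, and the order within each site is respected. Hence the centers strictly increase along $<$.

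No center lies strictly between two consecutive marks of a block. So, by Lemma~\ref{lem:transfer}, the ball of a transfer vertex $w$ contains the center of $z$ exactly when $z\in S(w)$. The ball of a mark contains no center but its own, with one exception in each choice block $A$, which produces the edge $A[2]A[3]$. We therefore have an ordered ball model of $H(\Sigma)$, and Lemma~\ref{lem:frame} completes the proof.
\end{proof}

We reduce from \textsc{Set Splitting}. The input is a finite set $U$ and a family of three-element subsets of $U$, called \emph{triples}. The question is whether $U$ can be colored red and blue so that every triple contains both colors. This problem is NP-complete~\cite{Lov73}. It is also the starting point of~\cite{MSZ11}, in the form of monotone not-all-equal satisfiability.

\begin{lemma}\label{lem:split}
From an instance of \textsc{Set Splitting} one can build, in polynomial time, a system $\Sigma$ such that:
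\begin{enumerate}
\item If $\Sigma$ is satisfiable, then the instance has a valid coloring.
\item If the instance has a valid coloring, then $\Sigma$ has a realization.
\end{enumerate}
\end{lemma}

\begin{proof}
Create a choice block for each element of $U$. For each triple $e$, create four ordinary blocks $P_e,\bar P_e,Q_e,\bar Q_e$. List all blocks $P_e,\bar P_e$ first, then the choice blocks, and then all blocks $Q_e,\bar Q_e$.

Let $X_1,X_2,X_3$ be the blocks of the three elements of $e$. Add the following fourteen comparisons, where $g$ ranges over $\{1,2,3\}$:
\begin{align}
\beta(X_g^1)&<\alpha(Q_e^g), & \alpha(Q_e^*)&<\beta(P_e^*), & \beta(P_e^g)&<\alpha(X_g^2),\label{eq:red}\\
\alpha(X_g^3)&<\beta(\bar P_e^g), & \beta(\bar P_e^*)&<\alpha(\bar Q_e^*), & \alpha(\bar Q_e^g)&<\beta(X_g^2).\label{eq:blue}
\end{align}
Each measures the earlier block with $\beta$ and the later block with $\alpha$, and no pair of blocks is used twice. So $\Sigma$ is a system.

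Suppose that $(\alpha,\beta)$ satisfies $\Sigma$. Color an element with block $X$ red if $\beta(X^1)<\alpha(X^2)$, and blue otherwise. Fix a triple $e$. Adding up the inequalities in~\eqref{eq:red} gives
\[
\sum_{g=1}^3\beta(X_g^1)<\alpha(Q_e^*)<\beta(P_e^*)<\sum_{g=1}^3\alpha(X_g^2).
\]
Hence $e$ has a red element. In the same way,~\eqref{eq:blue} gives $\sum_g\alpha(X_g^3)<\sum_g\beta(X_g^2)$, so $\alpha(X_g^3)<\beta(X_g^2)$ for some $g$. For this block the second alternative in~\eqref{eq:choice} fails. Therefore $\alpha(X_g^2)<\beta(X_g^1)$, and the corresponding element is blue. The coloring is valid.

Conversely, take a valid coloring and let $\eps=1/1000$. For the block $X$ of an element, set
\[
\bigl(\lambda(X^1),\lambda(X^2),\lambda(X^3)\bigr)=
\begin{cases}(1-9\eps,\ 1,\ 1+\eps)&\text{if the element is red,}\\
(1+\eps,\ 1,\ 1-9\eps)&\text{if it is blue.}\end{cases}
\]
Both assignments satisfy~\eqref{eq:choice}. For each triple $e$ and each $g$, set
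\[
\lambda(Q_e^g)=\lambda(X_g^1)+\eps,\qquad \lambda(\bar P_e^g)=\lambda(X_g^3)+\eps,\qquad \lambda(P_e^g)=\lambda(\bar Q_e^g)=1-\eps.
\]
All short gaps have lengths in $[0.99,1.01]$, and all comparisons between short gaps hold. Since $e$ has a red element,
\[
\lambda(Q_e^*)\le(1-8\eps)+2(1+2\eps)=3-4\eps<3-3\eps=\lambda(P_e^*).
\]
Since $e$ has a blue element, the same calculation gives $\lambda(\bar P_e^*)<\lambda(\bar Q_e^*)$. Thus $\lambda$ is a realization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance of \textsc{Set Splitting}, build the system $\Sigma$ of Lemma~\ref{lem:split} and output $G(\Sigma)$. If there is a valid coloring, then $\Sigma$ has a realization, and $G(\Sigma)$ is a unit tolerance graph by Lemma~\ref{lem:system}. If there is none, then $\Sigma$ is not satisfiable, and the same lemma shows that $G(\Sigma)$ is not a tolerance graph.
\end{proof}

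\begin{proof}[Proof of Corollary~\ref{cor:main}]
Both classes are intermediate, so both problems are NP-hard. For membership in NP we follow the linear programming approach of~\cite{HS04}. Take a unit or proper representation, and fix the order of the interval endpoints and the order of the tolerances, including ties. Properness depends only on the first order. Once both orders are fixed, each edge and each non-edge is a homogeneous linear inequality in the endpoints and tolerances. The two orders and the conditions $t_v>0$ are homogeneous linear constraints too, as is equality of lengths in the unit case. All coefficients are bounded integers.

By scaling, each strict inequality may be required to hold with slack at least one. The resulting feasible linear program has a rational solution of polynomial size~\cite{Sch86}. This solution is a representation of the required kind, and it can be checked in polynomial time.
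\end{proof}

\section{The Gadgets}\label{sec:gadgets}

It remains to prove Lemmas~\ref{lem:frame}, \ref{lem:transfer} and~\ref{lem:choice}. The frame deals with the freedom of a general tolerance representation. The other two gadgets then need only the rule~\eqref{eq:two}.

\subsection{The Frame Gadget}

We use one direction of the parallelogram description of bounded tolerance graphs~\cite{BFIL95,Lan93}, and include its short proof. A \emph{parallelogram model} gives each vertex $v$ a top interval $[T^-(v),T^+(v)]$ and a bottom interval $[B^-(v),B^+(v)]$ of the same length, possibly zero. Write
\[
u\prec v\iff T^+(u)<T^-(v)\quad\text{and}\quad B^+(u)<B^-(v).
\]
This is a strict partial order. The model requires that distinct vertices be non-adjacent if and only if they are comparable under $\prec$.

\begin{lemma}\label{lem:parallelogram}
Every bounded tolerance graph has a parallelogram model.
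\end{lemma}

\begin{proof}
Let $I_v=[l_v,r_v]$. Take the top interval $[l_v,r_v-t_v]$ and the bottom interval $[l_v+t_v,r_v]$. For distinct $u,v$, put $t=\min\{t_u,t_v\}>0$. The two vertices are non-adjacent exactly when
\[
\min\{r_u-l_u,\ r_v-l_v,\ r_u-l_v,\ r_v-l_u\}<t.
\]
The first two terms are at least $t$, because the representation is bounded. The inequality $r_u-l_v<t$ says that $r_u-t_u<l_v$ and $r_u<l_v+t_v$, which is $u\prec v$. Likewise, $r_v-l_u<t$ is equivalent to $v\prec u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Let $v_1<\dots<v_N$ be the vertices of $H$, and add two isolated vertices $v_0$ and $v_{N+1}$. Next add two cliques $\{L_0,\dots,L_{N+1}\}$ and $\{R_0,\dots,R_{N+1}\}$, with no edges between them. For $0\le i,j\le N+1$, join
\[
L_i\text{ to }v_j\iff j\le i,\qquad\qquad R_i\text{ to }v_j\iff j\ge i.
\]
Call this graph $F_0$. Obtain $F(H)$ by replacing every vertex of $F_0$ with two adjacent copies, where copies of different vertices are adjacent exactly when the originals are.

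We begin with the second property. Take an ordered ball model of $H$, and write $c_j,\rho_j$ for the center and radius of $v_j$. Place $v_0$ to the left of all balls and $v_{N+1}$ to their right, both with radius zero. Choose $M$ so that all of these balls lie in $(-M,M)$. Give $L_i$ center $-M$ and radius $M+c_i$. Give $R_i$ center $M$ and radius $M-c_i$.

The vertices $L_i$ share a center, so they form a clique, and the same holds for the $R_i$. All these radii are less than $2M$, so there are no edges between the two cliques. No ball of a vertex $v_j$ contains $-M$ or $M$. Hence $L_i$ is adjacent to $v_j$ exactly when $c_j\le c_i$, and $R_i$ is adjacent to $v_j$ exactly when $c_j\ge c_i$. This is a ball model of $F_0$. Giving both copies of a vertex the same ball yields a ball model of $F(H)$, which is therefore a unit tolerance graph.

For the first property, take a tolerance representation of $F(H)$. Let $x,x'$ be the two copies of a vertex, named so that $t_x\le t_{x'}$. They are adjacent, so $t_x\le|I_x\cap I_{x'}|\le|I_x|$. Keeping this copy of every vertex gives a bounded representation of $F_0$. By Lemma~\ref{lem:parallelogram}, $F_0$ has a parallelogram model.

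We may reflect both lines, which reverses $\prec$. We may also exchange the top and bottom lines, which preserves $\prec$. The next two claims use up these two symmetries. The first is an instance of the usual forcing argument for transitive orientations~\cite{Gal67}.

\begin{claim}\label{cl:orient}
After a possible reflection, the following hold for all $0\le i,j\le N+1$.
\begin{enumerate}
\item[(a)] $L_i\prec R_j$.
\item[(b)] If $i<j$, then $L_i\prec v_j$ and $v_i\prec R_j$.
\item[(c)] If $i<j$ and $v_i,v_j$ are non-adjacent, then $v_i\prec v_j$.
\end{enumerate}
\end{claim}

\begin{proof}
Every pair listed is non-adjacent, so we only need to rule out the opposite direction. Reflect so that $L_0\prec R_0$. If $R_0\prec L_i$, then $L_0\prec L_i$, which is impossible within a clique. So $L_i\prec R_0$ for all $i$. If $R_j\prec L_i$, then $R_j\prec R_0$, which is again impossible. This proves (a).

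Let $i<j$. If $v_j\prec L_i$, then $v_j\prec R_0$, although these vertices are adjacent. If $R_j\prec v_i$, then $L_{N+1}\prec v_i$, although these vertices are adjacent. This proves (b). Finally, $v_j\prec v_i$ would give $L_i\prec v_i$ by (b), and these vertices are adjacent too. This proves (c).
\end{proof}

\begin{claim}\label{cl:lines}
After a possible exchange of the lines, for all $0\le i\le N+1$ and $1\le j\le N$,
\[
T^+(v_j)<T^-(R_i)\qquad\text{and}\qquad B^+(L_i)<B^-(v_j).
\]
\end{claim}

\begin{proof}
The vertices $L_{N+1}$ and $v_{N+1}$ are adjacent, so one of the two inequalities defining $L_{N+1}\prec v_{N+1}$ fails. Exchange the lines if necessary so that $T^+(L_{N+1})\ge T^-(v_{N+1})$. For $0\le j\le N$, parts (c) and (a) of Claim~\ref{cl:orient} give
\[
T^+(v_j)<T^-(v_{N+1})\le T^+(L_{N+1})<T^-(R_i).
\]
This proves the first inequality, and it also shows that $T^+(v_0)<T^-(R_0)$. Since $v_0$ and $R_0$ are adjacent, we must have $B^+(v_0)\ge B^-(R_0)$. For $j\ge1$, parts (a) and (c) now give
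\[
B^+(L_i)<B^-(R_0)\le B^+(v_0)<B^-(v_j).\qedhere
\]
\end{proof}

Define $\alpha(v_j)=T^-(v_j)$ and $\beta(v_j)=B^+(v_j)$, and let $\rho(v_j)$ be the common length of the two intervals of $v_j$. Fix $1\le j\le N$. The vertices $L_j$ and $v_j$ are adjacent, and $B^+(L_j)<B^-(v_j)$ by Claim~\ref{cl:lines}. Therefore $T^+(L_j)\ge T^-(v_j)$. Together with $L_j\prec v_{j+1}$, this yields
\[
\alpha(v_j)\le T^+(L_j)<\alpha(v_{j+1}).
\]
Similarly, $v_j$ and $R_j$ are adjacent and $T^+(v_j)<T^-(R_j)$, so $B^+(v_j)\ge B^-(R_j)$. Together with $v_{j-1}\prec R_j$, this yields
\[
\beta(v_{j-1})<B^-(R_j)\le\beta(v_j).
\]
Thus $\alpha$ and $\beta$ are strictly increasing on $V(H)$.

Finally, let $u<v$ be vertices of $H$. By Claim~\ref{cl:orient}(c), they are adjacent exactly when $u\prec v$ fails. This happens exactly when $\alpha(u)+\rho(u)\ge\alpha(v)$ or $\beta(u)\ge\beta(v)-\rho(v)$, which is~\eqref{eq:two}. So $(\alpha,\beta,\rho)$ is a two-scale model of $H$.
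\end{proof}

\subsection{The Transfer Gadget}

The transfer gadget compares two distant gaps by ordering two midpoints; see Figure~\ref{fig:transfer}. The outer marks $A[0]$ and $A[5]$ of each block prevent the terminals from reaching the transfer vertices with their own radii.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray] (-0.5,0)--(11.3,0);
\foreach \x/\name in {0/{a'},1/{a},2.2/{A_i[5]},7.8/{A_j[0]},9/{b},10.9/{b'}}
  {\fill (\x,0) circle (1.8pt); \node[below] at (\x,-0.05) {$\name$};}
\foreach \x in {0,1,9,10.9} {\draw[dotted] (\x,0)--(\x,1.6);}
\draw[very thick] (1.3,0.6)--(9,0.6);
\fill (5.15,0.6) circle (2.4pt);
\node[below left] at (5.15,0.6) {$w$};
\draw[very thick] (0,1.3)--(10.6,1.3);
\fill (5.3,1.3) circle (2.4pt);
\node[above right] at (5.3,1.3) {$w'$};
\end{tikzpicture}
\caption{The transfer gadget for $\beta(\gamma)<\alpha(\delta)$, where $\gamma=(a',a)$ and $\delta=(b,b')$. The ball of $w$ reaches $b$ but not $a$. The ball of $w'$ reaches $a'$ but not $b'$.}
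\label{fig:transfer}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Write $w=w_\tau$ and $w'=w'_\tau$. By (E2), $w$ is adjacent to $b$ but not to $a$, and $w'$ is adjacent to $a'$ but not to $b'$. Consider any two-scale model.

Since $a<w$ are non-adjacent,~\eqref{eq:two} gives $\rho(w)<\beta(w)-\beta(a)$. The mark $z=A_j[0]$ satisfies $w<z<b$, and it is not adjacent to $b$ by (E1). Hence
\[
\rho(b)<\beta(b)-\beta(z)<\beta(b)-\beta(w).
\]
The edge $wb$ must then come from the other alternative in~\eqref{eq:two}, namely $\alpha(b)-\alpha(w)\le\rho(w)$. The two bounds on $\rho(w)$ give
\begin{equation}\label{eq:left}
\beta(a)+\alpha(b)<\alpha(w)+\beta(w).
\end{equation}
Since $w'<b'$ are non-adjacent, we have $\rho(w')<\alpha(b')-\alpha(w')$. The mark $z'=A_i[5]$ satisfies $a'<z'<w'$, and it is not adjacent to $a'$. Hence
\[
\rho(a')<\alpha(z')-\alpha(a')<\alpha(w')-\alpha(a').
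\]
The edge $a'w'$ therefore forces $\beta(w')-\beta(a')\le\rho(w')$, and we obtain
\begin{equation}\label{eq:right}
\alpha(w')+\beta(w')<\beta(a')+\alpha(b').
\end{equation}
As $w<w'$ and both $\alpha$ and $\beta$ increase, \eqref{eq:left} and~\eqref{eq:right} imply~\eqref{eq:terminals}. This proves the first property.

For the second property, take the placement of a realization and put
\[
m=\frac{c_a+c_b}{2},\qquad m'=\frac{c_{a'}+c_{b'}}{2}.
\]
The realization satisfies $\tau$, so $m<m'$. The two gaps named by $\tau$ are both short or both long. Hence the indices of $a$ and $b$ have the same sum $h$ as the indices of $a'$ and $b'$, and $2\le h\le8$. It follows that $m$ and $m'$ are both within $0.03$ of $\mu(i,j)+h/2$. In particular, they lie in $W(i,j)$ and $m'-m\le0.06$.

Choose centers with $m<c_w<c_{w'}<m'$, and set $\rho_w=c_b-c_w$ and $\rho_{w'}=c_{w'}-c_{a'}$. The two balls are
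\[
[\,c_a+2(c_w-m),\ c_b\,]\qquad\text{and}\qquad[\,c_{a'},\ c_{b'}-2(m'-c_{w'})\,].
\]
Both $2(c_w-m)$ and $2(m'-c_{w'})$ lie in $(0,0.12)$, while consecutive marks are at least $0.97$ apart. So the endpoints are where the lemma requires.
\end{proof}

\subsection{The Choice Gadget}

The last gadget is a single edge. Either of its endpoints may supply the radius that produces it.

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Consider any two-scale model. By (E1), the pairs $A[1],A[2]$ and $A[3],A[4]$ are non-adjacent. Thus~\eqref{eq:two} gives
\[
\rho(A[2])<\beta(A^1)\qquad\text{and}\qquad\rho(A[3])<\alpha(A^3).
\]
The edge $A[2]A[3]$ requires $\alpha(A^2)\le\rho(A[2])$ or $\beta(A^2)\le\rho(A[3])$. In either case~\eqref{eq:choice} follows.

Now let $\lambda$ be a realization. If $\lambda(A^2)<\lambda(A^1)$, give $A[2]$ the radius $\lambda(A^2)$. Its ball ends at $A[3]$ and does not reach $A[1]$. Otherwise $\lambda(A^2)<\lambda(A^3)$ by~\eqref{eq:choice}, and we give this radius to $A[3]$. Its ball begins at $A[2]$ and does not reach $A[4]$.
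\end{proof}

All three gadget lemmas are now established, and with them Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Forbidden Induced Subgraphs}\label{sec:forbidden}

A ball must extend equally far on both sides of its center. This symmetry is the only thing that can prevent $G(\Sigma)$ from having a ball model, as the proof of the next lemma shows. The lemma also implies that Theorem~\ref{thm:main} holds for inputs that are trapezoid graphs.

\begin{lemma}\label{lem:trapezoid}
For every system $\Sigma$, the graph $G(\Sigma)$ is a trapezoid graph.
\end{lemma}

\begin{proof}
We give every vertex $x$ a point $p_x$ and an interval $J_x$ containing $p_x$. Use the notation of the frame, with $H=H(\Sigma)$. The vertex $v_j$ receives the point $j$ and the smallest interval containing the points of its span, where $v_0$ and $v_{N+1}$ have singleton spans. The vertex $L_i$ receives the point $-1$ and the interval $[-1,i]$. The vertex $R_i$ receives the point $N+2$ and the interval $[i,N+2]$. The two copies of a vertex receive the same data. By construction, distinct vertices $x,y$ are adjacent exactly when $p_x\in J_y$ or $p_y\in J_x$.

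Represent $x$ by the possibly degenerate trapezoid with top side $[p_x,\max J_x]$ and bottom side $[\min J_x,p_x]$. It lies strictly to the left of the trapezoid of $y$ if and only if $\max J_x<p_y$ and $p_x<\min J_y$. Hence two trapezoids are disjoint exactly when their vertices are non-adjacent.
\end{proof}

We now follow the plan of~\cite{DLNV25} directly. We build a long contradictory chain that becomes consistent when any one link is removed.

\begin{lemma}\label{lem:cycle}
For every $k\ge2$, there is a trapezoid graph $G_k$ such that:
\begin{enumerate}
\item $G_k$ is not a tolerance graph.
\item Every induced subgraph of $G_k$ with fewer than $2k$ vertices is a unit tolerance graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_k$ have blocks $P_1,\dots,P_k,Q_1,\dots,Q_k$, in this order, no choice blocks, and the $2k$ comparisons
\[
\beta(P_1^1)<\alpha(Q_1^1)<\beta(P_2^1)<\alpha(Q_2^1)<\dots<\beta(P_k^1)<\alpha(Q_k^1)<\beta(P_1^1).
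\]
Since $k\ge2$, no pair of blocks is used twice. Let $G_k=G(\Sigma_k)$, which is a trapezoid graph by Lemma~\ref{lem:trapezoid}. The system is not satisfiable, so $G_k$ is not a tolerance graph by Lemma~\ref{lem:system}.

Deleting any comparison $\tau$ leaves a chain of strict inequalities among $2k$ distinct short gaps. Give these gaps increasing lengths in $[0.99,1.01]$, and give all other short gaps length one. This is a realization of $\Sigma_k-\tau$, so $G(\Sigma_k-\tau)$ is a unit tolerance graph.

Let $U_\tau$ consist of both copies of $v_j$, $L_j$ and $R_j$, for the two indices $j$ with $v_j\in\{w_\tau,w'_\tau\}$. Deleting $U_\tau$ from $G_k$ leaves a copy of $G(\Sigma_k-\tau)$. The $2k$ sets $U_\tau$ are pairwise disjoint, so any set of fewer than $2k$ vertices misses one of them. The second property follows, because induced subgraphs of unit tolerance graphs are unit tolerance graphs.
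\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forbidden}]
Suppose that such a finite set $\F$ exists. Choose $k\ge2$ so that every member of $\F$ has fewer than $2k$ vertices. The trapezoid graph $G_k$ is not in $\C$, so it has an induced subgraph $K\in\F$. By Lemma~\ref{lem:cycle}, $K$ is a unit tolerance graph. Thus $K$ is a trapezoid graph in $\C$ that has an induced subgraph in $\F$, namely itself. This is a contradiction.
\end{proof}

\section{Conclusion}

Unless $\mathrm P=\mathrm{NP}$, no class between the unit tolerance graphs and the tolerance graphs can be recognized in polynomial time. Two questions are suggested by the proof.

First, our instances have large cliques, which arise both from the frame and from overlapping transfer vertices. Can unit tolerance graphs be recognized in polynomial time when the clique number is bounded? A hardness proof in that setting would have to pass lengths along by many short steps, in place of one long transfer.

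Second, the hardness comes from the requirement that each center bisect its ball. Dropping this requirement gives the model in the proof of Lemma~\ref{lem:trapezoid}, which describes the point-core bitolerance graphs~\cite{GT04}. Every graph $G(\Sigma)$ belongs to that class, so our reduction says nothing about the complexity of recognizing it.

\end{document}
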